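\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\sL}{{\sf L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill\rule{5pt}{10pt}\medskip}

\begin{document}
\title{Thermodynamic Bethe ansatz for the non-compact superspin chains
$u(m,m'|n)$ and for a one parameter family of representations of $sl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the thermodynamic Bethe ansatz (TBA) equations on the T-hook
give the free energy of the rational $u(m,m'|n)$ spin chains at every
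temperature and for all admissible chemical potentials. A site may carry any
rectangular oscillator representation, of finite or infinite dimension. This
includes the one-loop $psu(2,2|4)$ chain of ${\cal N}=4$ super Yang--Mills
theory and the supersymmetric $t$-$J$ model. For the one parameter family of
typical representations of $sl(m|n)$ we prove TBA equations containing the
continuous parameter, which answers a question of Tsuboi in the rational
case. Neither the string hypothesis nor an assumption on zeros of eigenvalues
is used. The main point is that the $T$-system makes every eigenvalue of the
quantum transfer matrix a subsolution of the TBA equations.
\end{abstract}

\section{Introduction}
The thermodynamic Bethe ansatz \cite{YY,Ga,Ta} expresses the free energy of
an integrable chain through nonlinear integral equations. There are two
standard derivations. One counts Bethe roots under the string hypothesis. The
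other applies the analytic Bethe ansatz to the quantum transfer matrix (QTM)
\cite{Su,Kl,JKS}. It converts the functional relations among fused transfer
matrices (the $T$-system) into integral equations, assuming that the largest
eigenvalue has no zeros in a certain strip.

For $sl(m|n)$ the $T$-system lives on a hook shaped domain \cite{T0,KV}.
Tsuboi \cite{T1} extended it to the typical representations that depend on a
continuous parameter $c$, and asked whether TBA equations containing $c$ can
be derived from the functional relations. For the non-compact real forms the
hook is replaced by a T-hook \cite{GKV,GKT,T2}. TBA equations for superspin
chains have been obtained from the string hypothesis \cite{BF,Sa,Vo}, and
integral equations for the Perk--Schultz model from the QTM \cite{JKS,T3}.

These derivations are not proofs. The rigorous results in the literature
known to us concern free fermions, the Bose gas \cite{DLP}, and the XXZ chain
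at sufficiently high temperature \cite{GGKS}. Existence and uniqueness for TBA
equations on finite Dynkin diagrams are treated in \cite{HR}. A non-compact
chain has a further difficulty. Its sites are infinite dimensional and its
interaction is unbounded, so Araki's theorem \cite{Ar1} on the analyticity of
the free energy does not apply.

In this paper we prove the TBA equations for all of the rectangular
$u(m,m'|n)$ chains at every temperature (Theorem \ref{main}), and for the one
parameter family (Theorem \ref{family}). For the four dimensional
representations of $sl(2|1)$, which define the supersymmetric $U$ model
\cite{BGLZ}, the equations become
\begin{equation}\label{exam}
\begin{split}
\log\zeta&=2\pi\beta\rho_{c+1}+\log\frac{\eta}{\sqrt{\xi_1\xi_2}}
 +K*\rho_1*\log(1+\zeta)+K*\log(1+y_1),\\
\log y_1&=K*\log\frac{1+y_2}{1+\zeta},\\
\log y_s&=K*\log\big[(1+y_{s-1})(1+y_{s+1})\big]\qquad(s\ge2).
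\end{split}
\end{equation}
Here $c>-1$ is real, $\xi_1,\xi_2,\eta$ are fugacities, and
\begin{equation}
K(x)=\frac1{2\cosh\pi x},\qquad \rho_r(x)=\frac1{2\pi}\frac{r}{x^2+r^2/4}.
\end{equation}

The proof keeps the scheme of \cite{JKS}, but removes its hypothesis. Written
for the $T$-functions, the TBA equations obey a comparison principle. Any
eigenvalue of the QTM, whatever its zeros, gives a subsolution, because the
logarithm of its modulus is subharmonic and the triangle inequality applies
to the $T$-system. So the TBA solution bounds the whole spectrum. It is
itself an eigenvalue for small Trotter step, and remains one by analytic
continuation. To reach infinite dimensional sites we prove the T-hook
relations as operator identities, by transporting them from $gl(n)$ through
Howe duality.

Section 2 defines the chains. Section 3 states the main theorem and solves
the TBA equations. Section 4 carries out the analytic Bethe ansatz for the
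QTM and proves the main theorem. Section 5 treats the continuous parameter,
and section 6 contains a discussion. Appendix A derives (\ref{exam}).
Appendix B gives two non-compact examples.

\section{The Lie superalgebra $u(m,m'|n)$ and its spin chains}
Let $\cF$ be the Fock space of $m$ bosons of charge $1$, $m'$ bosons of charge
$-1$ and $n$ fermions of charge $1$. The bilinears of charge zero give a
unitary representation of $u(m,m'|n)$. The graded tensor power
\[
\cF^{\otimes d}=S(\CC^m\otimes\CC^d)\otimes S(\CC^{m'}\otimes\overline{\CC}{}^d)
\otimes\Lambda(\CC^n\otimes\CC^d)
\]
carries a commuting unitary action of the \emph{colour group} $U(d)$.
Permutation matrices act as graded permutations of the factors. For $a\ge1$
and $s\in\mathbb Z$ put
\[
V_{a,s}=\{v\in\cF^{\otimes a}:\ U(a)\mbox{ acts on $v$ by }{\det}^s\},
\qquad V_{0,s}=\CC .
\]
The nonzero $V_{a,s}$ are irreducible modules \cite{CLZ}. For $m'=0$,
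$V_{a,s}$ is the tensor representation with $a$ rows of length $s$.

A \emph{weight} is the list of the numbers of quanta of the $m+m'+n$ kinds,
and $\cN$ is the total number of quanta. Weight spaces are finite dimensional.
Fix fugacities $0<\xi_i,\xi'_j<1$ and $\eta_l>0$ for the three types of
oscillators. Let $g$ act on each weight space by the corresponding monomial.
Rescaling $(\xi,\xi',\eta)$ to $(t\xi,\xi'/t,t\eta)$ multiplies $g$ by a
constant on $V_{a,s}$, so the only real restriction is $\xi_i\xi'_j<1$. Expand
\[
\varphi(z)=\frac{\prod_l(1+\eta_lz)}{\prod_i(1-\xi_iz)\prod_j(1-\xi'_j/z)}
=\sum_s\varphi_sz^s\qquad(|z|=1).
\]
The formulae of Weyl and Cauchy give (cf.\ \cite{GKT})
\begin{equation}\label{chi}
\chi_{a,s}:=\tr_{V_{a,s}}g=\det_{1\le i,j\le a}(\varphi_{s-i+j})
=\sum_\mu s_\mu(\xi')\,hs_{\mu+(s^a)}(\xi;\eta).
\end{equation}
Here $hs$ is the hook Schur function, and $\mu$ runs over the partitions with
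at most $a$ rows for which $\mu+(s^a)$ is a partition. Hence $V_{a,s}\neq0$
exactly on the T-hook
\[
\HH=\{(a,s):\ a\ge1;\ \ 0\le s\le n,\ \mbox{ or }\ s>n,\,a\le m,\
\mbox{ or }\ s<0,\,a\le m'\},
\]
and then $V_{a,s}$ contains a vector with $a|s|$ quanta. By the Jacobi
identity for determinants, on $\HH$ we have
\begin{equation}
\theta_{a,s}:=\frac{\chi_{a+1,s}\chi_{a-1,s}}{\chi_{a,s}^2}
=1-\frac{\chi_{a,s+1}\chi_{a,s-1}}{\chi_{a,s}^2}\in[0,1].
\end{equation}

Fix $(b,k)\in\HH$ and let $W=V_{b,k}$ be the space at each site. We assume
$k\ge0$. This loses nothing, since the particle-hole transformation of the
fermions exchanges $m$ with $m'$ and $s$ with $n-s$.

Let $U_\lambda$ be the irreducible $U(a+b)$-module of highest weight
$\lambda$, and put $e=\min(a,b)$. By the Littlewood--Richardson rule for two
rectangles \cite{Ok}, $U_\lambda$ contains the character
$\det^s\otimes\det^k$ of $U(a)\times U(b)$ at most once. It does so exactly
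when $\lambda$ is the decreasing rearrangement of $(s^a,k^b)$ plus
\[
(\sigma_1,\dots,\sigma_e,0,\dots,0,-\sigma_e,\dots,-\sigma_1)
\]
for a partition $\sigma$ with at most $e$ rows. Let $P_\sigma$ be the
corresponding orthogonal projector on $V_{a,s}\otimes W$. The $R$-matrix is
\begin{equation}\label{R}
R_{a,s}(u)=\sum_\sigma\prod_{(i,j)\in\sigma}\frac{u-\ell_{ij}}{u+\ell_{ij}}\,P_\sigma,
\qquad \ell_{ij}=\frac{a+b+|s-k|}2+j-i .
\end{equation}
Note that $\ell_{ij}\ge1+(|a-b|+|s-k|)/2$, and that $\sigma_1\le\cN$ on the
image of $P_\sigma$.

On $W\otimes W$ the graded flip ${\sf P}$ equals
$\sum_\sigma(-1)^{bk+|\sigma|}P_\sigma$. To see this, divide out $\det^k$ and
realize $U_\lambda$ in the functions of a rank $b$ projector $\Pi$ on
$\CC^{2b}$. Its highest vector is $\prod_i\Delta_i^{\sigma_i-\sigma_{i+1}}$,
where $\Delta_i$ is the upper right $i\times i$ minor of $\Pi$, and the flip
acts by $\Pi\mapsto1-\Pi$. Therefore $R_{b,k}(u)=\pm\check R(u){\sf P}$, where
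\begin{equation}\label{ham}
\begin{split}
\check R(u)&=\sum_\sigma\prod_{(i,j)\in\sigma}\frac{b+j-i-u}{b+j-i+u}\,P_\sigma
=1-uh+O(u^2),\\
h&=\sum_\sigma\Big(\sum_{(i,j)\in\sigma}\frac2{b+j-i}\Big)P_\sigma\ \ge0 .
\end{split}
\end{equation}
For $m'=0$ and $b=k=1$ this is $h=1+{\sf P}$. For $b=1$ the eigenvalues of $h$
are twice the harmonic numbers.

On any tensor product of spaces $V_{a,s}$ put $\omega(X)=\tr(gX)/\tr g$. This
is a product state, and it is a trace on operators that preserve weights.
All our operators preserve weights. In particular they are even, so partial
traces involve no signs. With $H_L=\sum_{i=0}^{L-2}h_{i,i+1}$ on
$W^{\otimes L}$, define
\begin{equation}
p(\beta)=\lim_{L\to\infty}\frac1L\log\omega(e^{-\beta H_L}),\qquad\beta>0 .
\end{equation}
The free energy per site is $-\beta^{-1}(\log\chi_{b,k}+p(\beta))$. The limit
exists by subadditivity, since $h\ge0$. It is finite by Jensen's inequality
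and convex, hence continuous. Closing the chain does not change $p$. Indeed,
by the Peierls--Bogoliubov inequality the extra bond costs $O(\log L)$,
because $h\le C\log(2+\cN)$ and the thermal mean of $\cN$ is $O(L)$.

\section{Thermodynamic Bethe ansatz equations}
Let ${\cal E}$ be the Banach space of uniformly bounded families
$f=(f_{a,s})_{(a,s)\in\HH}$ of continuous functions $\RR\to\CC$, with the
supremum norm. We always put $f_{0,s}=0$ and write
\[
f^{\rm v}_{a,s}=f_{a+1,s}+f_{a-1,s},\qquad f^{\rm h}_{a,s}=f_{a,s+1}+f_{a,s-1}.
\]
A \emph{source} is an element $\eps\in{\cal E}$ that vanishes for $s\ne k$. The
TBA equations are
\begin{equation}\label{TBA}
f=K*\Psi(f,\eps),\qquad
\Psi(f,\eps)=\log\Big(\theta\,e^{f^{\rm v}}+(1-\theta)\,e^{f^{\rm h}+\eps}\Big).
\end{equation}
A term with coefficient zero is omitted, so that only nodes in $\HH$ or with
$a=0$ occur. The physical source is
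\begin{equation}\label{source}
\eps_{a,k}=-\beta d_a,\qquad d_a=2\pi\sum_{j=1}^{\min(a,b)}\rho_{a+b+1-2j}.
\end{equation}

\begin{theorem}\label{main}
For every $\beta>0$, the equations {\rm(\ref{TBA})} with the source
{\rm(\ref{source})} have a unique real solution $f\in{\cal E}$, and
\[
p(\beta)=f_{b,k}(0).
\]
The free energy is real analytic in $\beta$ on $(0,\infty)$.
\end{theorem}

To recover the customary form, put
$Y=\theta^{-1}(1-\theta)e^{f^{\rm h}-f^{\rm v}+\eps}$ and $Y_{0,s}^{-1}=0$.
The Fourier transforms of $K$ and $\rho_r$ are $1/(2\cosh(\kappa/2))$ and
$e^{-r|\kappa|/2}$. So, wherever all the terms are defined, (\ref{TBA}) gives
\[
\log Y_{a,s}=-2\pi\beta\,\delta_{ab}\delta_{sk}K
+K*\log\frac{(1+Y_{a,s+1})(1+Y_{a,s-1})}{(1+Y_{a+1,s}^{-1})(1+Y_{a-1,s}^{-1})}.
\]
The form (\ref{TBA}) also contains the equations at the corners of $\HH$ and
the conditions at infinity.

The proof of Theorem \ref{main} is completed in section 4. We first solve
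(\ref{TBA}). Let $\vartheta_{a,s}(x)\in[0,1]$ be measurable functions that
agree with $\theta_{a,s}$ whenever the latter is $0$ or $1$, and suppose
$\inf_x\vartheta_{a,0}(x)>0$ for each $a$. Put $J=\max(m,m',n,k,1)$ and
\[
\cM D=K*\big(\vartheta D^{\rm v}+(1-\vartheta)D^{\rm h}\big),\qquad
\gamma=\vartheta\,1_{a\le J}+(1-\vartheta)\,1_{0\le s\le J}.
\]
On $\HH$ we have $\gamma\ge\vartheta(1-\vartheta)$ and
$\gamma\ge(1-\vartheta)\delta_{sk}$. Since $\int K=1/2$, we have $\cM1\le1$.

\begin{lemma}\label{linear}
{\rm(1)} If $D$ is real, measurable and uniformly bounded, and $D\le\cM D$,
then $D\le0$.\\
{\rm(2)} There is a bounded family $w\ge0$ of constants with
$\cM w+K*\gamma\le w$. Consequently
${\cal G}F=\sum_{j\ge0}\cM^j(K*F)$ converges pointwise and satisfies
$|{\cal G}F|\le w$ whenever $|F|\le\gamma$.
\end{lemma}
Proof. Let $q(j)$ be $0$ for $j\le0$, $j(2J+1-j)$ for $0\le j\le J$, and
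$J(J+1)$ for $j\ge J$. Its second difference is $2J$ at $j=0$, $-2$ for
$1\le j\le J$, and $0$ elsewhere. Put
\[
w_{a,s}=Cq(a)+q(s),\qquad v_{a,s}=C\sqrt a+\sqrt{|s|}.
\]
The only positive second differences are the horizontal ones at $s=0$. There
$1-\vartheta$ vanishes unless $a\le m'$, and at these finitely many nodes
$\vartheta$ is bounded below. So for large $C$ the vertical second differences
compensate. We obtain $\cM w+K*\gamma\le w$, and
$\sup_x(\cM v)_{a,s}<v_{a,s}$ at every node. Replacing the values at $a=0$ by
zero only helps. Iterating the first inequality proves (2).

Suppose that $D$ is positive somewhere. For small $t>0$ the supremum $\mu$ of
$\sup_xD_{a,s}-tv_{a,s}$ over $\HH$ is positive. It is attained, since
$v\to\infty$. As $D\le\mu+tv$, at a maximizing node we get
$\sup_xD\le\mu+t\sup_x\cM v<\mu+tv$, a contradiction. \qed

\begin{lemma}\label{solve}
Let $\eps$ be a real source. Assume $\eps\le0$ or $m'=0$.\\
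{\rm(1)} The equations {\rm(\ref{TBA})} have a unique real solution
$f=f(\eps)\in{\cal E}$.\\
{\rm(2)} If $F$ is measurable, takes values in $[-\infty,C]$ for some $C$, and
satisfies $F\le K*\Psi(F,\eps)$, then $F\le f$.\\
{\rm(3)} The map $\eps\mapsto f(\eps)$ extends holomorphically to the complex
sources near $\eps$. For these it is the only complex solution near $f$.
\end{lemma}
Proof. The function $\Psi$ is increasing and convex in $f$. Take
$\vartheta=\theta$ in Lemma \ref{linear}. Jensen's inequality gives
\[
K*\Psi(-\|\eps\|w,\eps)\ge-\|\eps\|(\cM w+K*\gamma)\ge-\|\eps\|w,
\]
so $-\|\eps\|w$ is a subsolution. If $\eps\le0$, then $0$ is a supersolution.
If $m'=0$, then $\|\eps\|q(s)$ is one, because $\theta_{a,0}=1$. Iteration
from the supersolution decreases to a bounded solution $f$. It is continuous,
being a convolution with $K$.

For (2), replace $F$ by $\max(F,f)$, which is a bounded subsolution. By
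convexity $F-f\le\cM(F-f)$, where
$\vartheta=\theta e^{F^{\rm v}-\Psi(F,\eps)}$. Lemma \ref{linear}(1) gives
$F\le f$. This also proves uniqueness.

For (3), take $\vartheta=\theta e^{f^{\rm v}-\Psi(f,\eps)}$. The equations for
$f+D$ with the source $\eps+\delta$ read $D=\cM D+K*Q(D,\delta)$, where
\[
Q=(1-\vartheta)\delta+r(D^{\rm h}-D^{\rm v}+\delta),\qquad
r(z)=\log\big(\vartheta+(1-\vartheta)e^z\big)-(1-\vartheta)z .
\]
For $|z|\le1/2$ we have $|r(z)|\le C\vartheta(1-\vartheta)|z|^2$. Thus
$|Q|\le C\gamma(\|\delta\|+\|D\|^2)$ near the origin. By Lemma \ref{linear},
${\cal G}Q$ is a holomorphic map into ${\cal E}$ whose derivative in $D$
vanishes at the origin, and the equations are equivalent to
$D={\cal G}Q(D,\delta)$. Apply the implicit function theorem. For real
$\delta$ the solution is real. \qed

\section{Analytic Bethe ansatz for the quantum transfer matrix}
Fix the Trotter number $N\ge1$. Let ${\cal P}$ be the algebra of operators on
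$W^{\otimes N}$ that preserve weights and whose norm on $\{\cN=\nu\}$ grows at
most polynomially in $\nu$. Let ${\cal H}$ be its completion in the norm
$\|X\|_2=\omega(X^\dagger X)^{1/2}$. Label an auxiliary space $V_{a,s}$ by $0$
and the copies of $W$ by $1,\dots,N$. For $|\re u|\le3/4$ and $|\tau|\le1/4$
define
\begin{equation}\label{QTM}
\begin{split}
\sL(u)&=R_{a,s}(u)_{01}\cdots R_{a,s}(u)_{0N},\\
\cT_{a,s}(u)X&=\omega_0\big(\sL(u+\tfrac\tau2)\,X\,\sL(u-\tfrac\tau2)^{-1}\big).
\end{split}
\end{equation}
Here $\omega_0$ is the partial expectation over the auxiliary space, and
$\cT_{0,s}=1$. As in the light-cone approach \cite{DV}, the QTM is the product
\[
\cT=\cT^+\cT^-,\qquad \cT^\pm=\cT_{b,k}(\pm\tau/2).
\]
It will compute the Trotter approximation
\begin{equation}\label{Z}
Z_L(\tau)=\omega\big((E_1E_0)^N\big),\qquad
E_j=\prod_{i\equiv j\ ({\rm mod}\ 2)}\check R(\tau)_{i,i+1},
\end{equation}
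on the open chain with sites $0,\dots,L-1$. The source at Trotter number $N$
is
\begin{equation}\label{sourceN}
\eps^\tau_{a,k}(x)=N\sum_{j=1}^{\min(a,b)}
\log\frac{x^2+(l_j-\tau/2)^2}{x^2+(l_j+\tau/2)^2},\qquad l_j=\frac{a+b+1}2-j .
\end{equation}
Since $l_j\ge1/2$, it is holomorphic in $\tau$ with values in ${\cal E}$. It
is nonpositive for $\tau>0$. For $0<\tau<1/4$ put
\begin{equation}
\begin{split}
\Lambda_*(\tau)&=\exp\int K^\tau(x)\,\Psi\big(f(\eps^\tau),\eps^\tau\big)_{b,k}(x)\,dx,\\
K^t(x)&=\frac{\cos(\pi t/2)\cosh\pi x}{\cosh^2\pi x-\sin^2(\pi t/2)} .
\end{split}
\end{equation}
Note that $K^0=2K$. By Lemma \ref{solve}(3), $\Lambda_*$ is real analytic.

\begin{theorem}\label{dominant}
{\rm(1)} For $0<\tau<1/4$, the spectral radius of $\cT$ on ${\cal H}$ is at
most $\Lambda_*(\tau)$.\\
{\rm(2)} For all $\tau$ outside a discrete subset of $(0,1/4)$,
\[
\limsup_{L\to\infty}Z_{2L+N}(\tau)^{1/L}=\Lambda_*(\tau).
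\]
\end{theorem}
The proof rests on three lemmas. Constants may depend on $N$, but not on
$(a,s)$ or $u$.

\begin{lemma}\label{bounds}
The maps $\cT_{a,s}(u)$ preserve ${\cal P}$. For bounded $X,X'\in{\cal P}$, the
functions $\omega(X'\cT_{a,s}(u)X)$ are holomorphic in $u$ and bounded
uniformly in $(a,s)$ and $u$. Moreover,
\begin{equation}\label{small}
|\omega(\cT_{a,s}(u)X)-\omega(X)|\le C|\tau|\,\|X\|_2 .
\end{equation}
\end{lemma}
Proof. For $|\re u|\le7/8$, each factor in (\ref{R}) and its inverse are
bounded by $(\ell+7/8)/(\ell-7/8)\le(\ell+9/8)/(\ell-7/8)$. Along row $i$ of
$\sigma$ the product of the last quotients telescopes, and is at most
$(1+8\sigma_i/\ell_{i1})^2$. Since $\sigma_i\le\cN$ and
$\ell_{i1}\ge C^{-1}(a+|s|)$, on $\{\cN=\nu\}$ we get
\begin{equation}\label{Lbound}
\|\sL(u)^{\pm1}\|\le C\Big(1+\frac\nu{a+|s|}\Big)^{2bN}.
\end{equation}
For small fixed $\delta>0$, the trace of $ge^{\delta\cN}$ on $\cF^{\otimes a}$
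is at most $C^a$. Also $\chi_{a,s}\ge C^{-a|s|}$, and $a|s|\le J(a+|s|)$ on
$\HH$. Hence $\omega(e^{\delta\cN})\le e^{C(a+|s|)}$ on $V_{a,s}$. By Jensen's
inequality, every moment of $\cN/(a+|s|)$ is bounded uniformly in $(a,s)$.
With (\ref{Lbound}) this proves the first two assertions.

Finally, $\omega(\cT_{a,s}(u)X)=\omega(\sL(u-\frac\tau2)^{-1}\sL(u+\frac\tau2)X)$.
The Schwarz lemma in $\tau$ and (\ref{Lbound}) give
$\|\sL(u-\frac\tau2)^{-1}\sL(u+\frac\tau2)-1\|_2\le C|\tau|$, whence
(\ref{small}). \qed

\begin{lemma}\label{Tsystem}
The maps $\cT_{a,s}(u)$ commute with each other. For $(a,s)\in\HH$ and
$x\in\RR$,
\begin{equation}\label{T}
\begin{split}
\cT_{a,s}(ix+\tfrac12)\cT_{a,s}(ix-\tfrac12)
&=\theta_{a,s}\,\cT_{a+1,s}(ix)\cT_{a-1,s}(ix)\\
&\quad+(1-\theta_{a,s})\,e^{\eps^\tau_{a,s}(x)}\,\cT_{a,s+1}(ix)\cT_{a,s-1}(ix).
\end{split}
\end{equation}
\end{lemma}
Proof. Write $\cF^{\otimes d}=\bigoplus_\lambda M_\lambda\otimes U_\lambda$
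under $U(d)$. A \emph{colour operator} is an operator of the form
$\bigoplus1\otimes O_\lambda$. The matrix (\ref{R}), extended by zero, is a
colour operator, also when further colours are added. Its blocks $O_\lambda$
do not depend on $m,m',n$. They are unchanged when $U_\lambda$ is tensored with
$\det$ and all the charges $s,k$ are raised by one.

Consider the following three subspaces of $\cF^{\otimes2a}$:
\[
A=V_{a,s}\otimes V_{a,s},\qquad A'=V_{a+1,s}\otimes V_{a-1,s},\qquad
A''=V_{a,s+1}\otimes V_{a,s-1}.
\]
On their tensor products with $W$ define
\begin{gather*}
{\cal R}(u)=R_{a,s}(u+\tfrac12)R_{a,s}(u-\tfrac12),\qquad
{\cal R}'(u)=R_{a+1,s}(u)R_{a-1,s}(u),\\
{\cal R}''(u)=B_a(u)^{\delta_{sk}}R_{a,s+1}(u)R_{a,s-1}(u),\qquad
B_a(u)=\prod_{j=1}^{\min(a,b)}\frac{u-l_j}{u+l_j}.
\end{gather*}
In each product, the first $R$ acts on the first auxiliary factor and the
second on the second.

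\emph{Step 1: the case $m=m'=0$, $1\le s,k<n$.} By skew Howe duality,
$U_\lambda$ occurs exactly when $n\ge\lambda_1$ and $\lambda_d\ge0$, and
$M_\lambda$ is the irreducible $gl(n)$-module with the transposed diagram. So
the colour operators are the operators commuting with $gl(n)$. The module
$V_{a,s}$ has $s$ rows of length $a$. We use the following standard results
of the fusion procedure for $gl(n)$ \cite{KRS,BR,LM}.
\begin{itemize}
\item[(i)] The fused $R$-matrices satisfy the Yang--Baxter equation.
\item[(ii)] The one on $V_{a,s}\otimes W$ is, up to a scalar, the product of
the operators $u+(s-a+k-b)/2+X_j$, where $X_j$ runs over the Jucys--Murphy
elements of the boxes of $V_{a,s}$, placed after those of $W$. The scalar is
the same for $A$, $A'$ and $A''$.
\item[(iii)] As a Yangian module, $A$, with spectral parameters $\pm1/2$, has
the same composition factors as $A'\oplus A''$. The fused $R$-matrix of any of
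these modules with $W$ is the image of one matrix with entries in the Yangian.
\end{itemize}
On the component with diagram $\nu$, the $X_j$ take as values the contents of
$\nu/(b^k)$. Comparison with the component $\sigma=\emptyset$ shows that the
product in (ii) is $G_{a,s}(u)R_{a,s}(u)$, where
\[
G_{a,s}(u)=\prod_{i=1}^s\prod_{j=1}^a
\Big(u+\frac{s-a+k-b}2+j-i+b\,1_{i\le k}\Big).
\]
Cancellation of factors gives
\[
G_{a,s}(u+\tfrac12)G_{a,s}(u-\tfrac12)=G_{a+1,s}(u)G_{a-1,s}(u)
=B_a(u)^{-\delta_{sk}}G_{a,s+1}(u)G_{a,s-1}(u).
\]
By (iii), ${\cal R}$ and ${\cal R}'\oplus{\cal R}''$ therefore preserve
composition series of $A$ and $A'\oplus A''$, and induce the same operators on
matching factors.

\emph{Step 2: the general case.} Bound the total number of quanta in the
auxiliary and quantum spaces together. Only finitely many $U_\lambda$ then
occur, for each of the sets of colours involved. After tensoring with a high
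power of $\det$, all of them occur in the situation of Step 1 with $n$ large.
The Yang--Baxter equation is an identity between colour operators, so it holds
for all $m,m',n$. The composition series of Step 1, and the isomorphisms
between their factors, commute with $gl(n)$. So they are given by colour
operators on $2a$ colours. Their compatibility with ${\cal R}$, ${\cal R}'$
and ${\cal R}''$ consists of identities between colour operators on $2a+b$
colours. Hence, within the given bound on $\cN$, we obtain such filtrations
and isomorphisms for all $m,m',n$. They preserve weights.

\emph{Step 3: partial traces.} A product of two maps (\ref{QTM}) is a map of
the same form. Its auxiliary space is the tensor product of the two, and its
$R$-matrix is the product of the two $R$-matrices. Conjugation by the
$R$-matrix of the two auxiliary spaces exchanges their order and does not
change the partial expectation. This proves commutativity for generic spectral
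parameters, and hence for all.

The partial trace with weight $g$ is additive along the filtrations of Step 2.
Dividing by $\chi_{a,s}^2$ gives (\ref{T}), since
$e^{\eps^\tau_{a,k}(x)}=\big(B_a(ix+\frac\tau2)/B_a(ix-\frac\tau2)\big)^N$.
Both arguments apply separately to each value of $\cN$ in the auxiliary space,
and the sums over these values converge by (\ref{Lbound}). \qed

\begin{lemma}\label{compact}
For $\re\tau>0$, $|\tau|<1/4$, the map $\cT$ extends to a holomorphic family of
contractions on ${\cal H}$ with the following properties.\\
{\rm(1)} $\cT^N$ is compact, and its image consists of bounded operators.\\
{\rm(2)} As $\tau\to+0$, $\cT^N$ tends in norm to the projector
$X\mapsto\omega(X)1$.\\
{\rm(3)} $Z_{2L+N}(\tau)=\omega(X_1\cT^LX_0)$. Here $X_0,X_1\in{\cal P}$ are
contractions that are independent of $L$, holomorphic in $\tau$, and tend to
$1$ in ${\cal H}$ as $\tau\to+0$.
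\end{lemma}
Proof. Put $\check R_i=\check R(\tau)_{i,i+1}$ and
$S_i=\check R_i\check R_{i+1}\cdots\check R_{i+N-1}$, and let $\bar S_i$ be the
product in the reverse order. These are contractions by (\ref{ham}). Move the
flips in $\sL$ to the right, and use $\check R(0)=1$ and
$\check R(-\tau)=\check R(\tau)^{-1}$. This gives
\begin{equation}\label{Tpm}
\cT^+X=\omega_0(S_0X),\qquad \cT^-X=\omega_0(X\bar S_0),
\end{equation}
where $X$ is now placed on the sites $0,\dots,N-1$ and the result lives on the
sites $1,\dots,N$. So $\cT^\pm$ are contractions on ${\cal H}$, holomorphic in
$\tau$.

Next, $(\cT^+)^NX=\omega_{0,\dots,N-1}(GX)$ with $G=S_{N-1}\cdots S_0$, and all
the sites of $X$ are traced out. The Cauchy--Schwarz inequality gives
\[
\|(\cT^+)^NX\|\le\|X\|_2,\qquad
\|(\cT^+)^NX-\omega(X)1\|_2\le\|G-1\|_2\|X\|_2 .
\]
The same holds for $\cT^-$. The unit ball for the operator norm is compact in
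${\cal H}$, because the spaces $\{\cN\le\nu\}$ are finite dimensional. Also
$\|G-1\|_2\to0$ by dominated convergence. Since $\cT^N=(\cT^+)^N(\cT^-)^N$,
we get (1) and (2).

For (3), take the chain with $2L+N$ sites and put $\check R_i=1$ for bonds
outside it. Reordering commuting factors gives
\[
\cdots S_3S_1S_{-1}\cdots=E_1E_2\cdots E_N,\qquad
\cdots\bar S_{-2}\bar S_0\bar S_2\cdots=E_{N-1}\cdots E_1E_0 .
\]
The product of these two operators is $(E_1E_0)^N$. The factors with $i<0$ act
on the first $N$ sites, and their product is $X_0$. Those with $i\ge2L$ act on
the last $N$ sites, and by cyclicity of $\omega$ they combine into $X_1$. By
(\ref{Tpm}), the remaining factors give $\cT^L$. \qed

\noindent Proof of Theorem \ref{dominant}. (1) Let $\mu\ne0$ be in the
spectrum of $\cT$. By Lemma \ref{compact}(1) it is an eigenvalue, and its
eigenspace is finite dimensional and consists of bounded operators. By Lemma
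\ref{Tsystem} this space contains a common eigenvector $X$ of all the
$\cT_{a,s}(u)$. Normalize it by $\|X\|_2=1$. The eigenvalues
$\Lambda_{a,s}(u)=\omega(X^\dagger\cT_{a,s}(u)X)$ are holomorphic and
uniformly bounded by Lemma \ref{bounds}, and they satisfy (\ref{T}).

The function $\log|\Lambda_{a,s}|$ is subharmonic and bounded above. The
kernel $K^t$ is the sum of the Poisson kernels of the two boundary lines of the
strip $|\re u|\le1/2$, taken at $\re u=t/2$. So for $0\le t<1$, omitting the
indices $a,s$,
\begin{equation}\label{poisson}
\log|\Lambda(ix+\tfrac t2)\Lambda(ix-\tfrac t2)|
\le\int K^t(x-y)\log|\Lambda(iy+\tfrac12)\Lambda(iy-\tfrac12)|\,dy .
\end{equation}
Put $F_{a,s}(x)=\log|\Lambda_{a,s}(ix)|$. By (\ref{T}) and the triangle
inequality, the logarithm on the right of (\ref{poisson}) is at most
$\Psi(F,\eps^\tau)$. The case $t=0$ then says $F\le K*\Psi(F,\eps^\tau)$.
Therefore $F\le f(\eps^\tau)$ by Lemma \ref{solve}(2). Since
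$\mu=\Lambda_{b,k}(\tau/2)\Lambda_{b,k}(-\tau/2)$, the case $t=\tau$, $x=0$
gives $|\mu|\le\Lambda_*(\tau)$.

(2) The inequality $\le$ follows from (1) and Lemma \ref{compact}(3). For small
$\tau>0$, Lemma \ref{compact}(2) shows that $\cT^N$ has a simple eigenvalue
near $1$, with a projector near $X\mapsto\omega(X)1$. Its eigenvector $X$ is
close to $1$ in ${\cal H}$, and is a common eigenvector of all the
$\cT_{a,s}(u)$. By (\ref{small}), $|\Lambda_{a,s}(u)-1|\le C\tau$ uniformly.
Thus $\log\Lambda_{a,s}$ is holomorphic and bounded in the strip, and
(\ref{poisson}) holds as an equality without the absolute values. So
$\log\Lambda_{a,s}(ix)$ is a small solution of (\ref{TBA}). By Lemma
\ref{solve}(3) at the source $0$, it equals $f(\eps^\tau)$. Hence
$\cT X=\Lambda_*(\tau)X$.

Now consider
\[
\Phi(z,\tau)=\sum_{L\ge0}z^LZ_{2L+N}(\tau)=\omega\big(X_1(1-z\cT)^{-1}X_0\big).
\]
Since $\cT^N$ is compact, analytic Fredholm theory shows that $\Phi$ is a
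meromorphic function of two variables, for $z\in\CC$, $\re\tau>0$,
$|\tau|<1/4$. For small $\tau>0$ it has a pole at $z=1/\Lambda_*(\tau)$,
because $X_0$ and $X_1$ are close to $1$. The function $\Lambda_*$ extends
holomorphically to a connected neighbourhood of $(0,1/4)$. By the identity
theorem, the whole curve $z=1/\Lambda_*(\tau)$ lies in the polar set of $\Phi$.
Outside the discrete set of points of indeterminacy, $\Phi(\cdot,\tau)$
therefore has a pole at $1/\Lambda_*(\tau)$. This gives the inequality $\ge$.
\qed

\noindent Proof of Theorem \ref{main}. Lemma \ref{solve} gives existence,
uniqueness, and the analyticity of $f_{b,k}(0)$ in $\beta$. Put
$\tau=\beta/N$. Exclude the countably many $\beta$ for which $\tau$ is
exceptional in Theorem \ref{dominant}(2) for some $N$. As $N\to\infty$,
$\eps^\tau$ tends to the source (\ref{source}) in ${\cal E}$, and
$K^\tau\to2K$ in $L^1$. Hence
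\begin{equation}\label{limit}
\tfrac12\log\Lambda_*(\beta/N)\to f_{b,k}(0).
\end{equation}

By (\ref{ham}), $\check R(\tau)=e^{-\tau h_\tau}$ with
$h\le h_\tau\le h/(1-\tau^2)$. Apply the inequality
$\tr(e^{A/N}e^{B/N})^N\ge\tr e^{A+B}$ for Hermitian matrices \cite{Ar2} in each
weight space. It gives $Z_L(\tau)\ge\omega(e^{-\beta H_L/(1-\tau^2)})$. So
\[
p\big(\beta/(1-\tau^2)\big)\le\tfrac12\log\Lambda_*(\tau).
\]
Letting $N\to\infty$ gives $p(\beta)\le f_{b,k}(0)$.

Conversely, $Z_L=\omega((E_0^{1/2}E_1E_0^{1/2})^N)$ is increasing in $E_1$, and
deleting factors from $E_1$ increases $E_1$. Cutting the chain into blocks of
even length $M$ gives $Z_L\le Z_M^{\lfloor L/M\rfloor}$. By Theorem
\ref{dominant}(2),
\[
\tfrac12\log\Lambda_*(\tau)\le M^{-1}\log Z_M(\tau).
\]
For fixed $M$ we have $Z_M(\beta/N)\to\omega(e^{-\beta H_M})$, by the Lie
product formula in each weight space and dominated convergence. Let
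$N\to\infty$, use (\ref{limit}), and then let $M\to\infty$. This gives
$f_{b,k}(0)\le p(\beta)$. Both sides are continuous, so the equality holds for
the excluded $\beta$ as well. \qed

\section{The one parameter family}
Let $m'=0$, $m,n\ge1$ and $k=n$. Let $W_c$ be the Kac module of $gl(m|n)$ with
highest weight
\[
n(\epsilon_1+\dots+\epsilon_m)+c(\delta_1+\dots+\delta_n).
\]
As a module over $sl(m|n)$ it is the rectangular member of the family in
\cite{T1}, of highest weight $(n+c)(\epsilon_1+\dots+\epsilon_m)$. It has
dimension $2^{mn}$. For real $c>-1$ it is irreducible and unitary \cite{GZ}.
For $c\in\mathbb Z_{\ge0}$ it equals $V_{m+c,n}$, up to parity.

The module $W_c\otimes W_c$ has a filtration by the Kac modules of highest
weights
\[
\sum_i(n+\sigma_i)\epsilon_i+\sum_j(m+2c-\sigma'_{n+1-j})\delta_j,
\qquad\sigma\subset(n^m).
\]
For $c>-1$ these weights are typical, since their $\rho$-shifts pair with every
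positive odd root to at least $2c+2$. Being distinct, they have distinct
central characters \cite{Ka}. So the filtration splits, with projectors
$P_\sigma$. Define $h$ by (\ref{ham}) with $b=m+c$. This is the Hamiltonian of
the $R$-matrix with a non-additive parameter \cite{DGLZ}, in the rational
limit. Let $p_c(\beta)$ be the corresponding function $p$, now defined for all
real $\beta$. Since $\theta_{a,n}=1$ for $a>m$, the source is needed only for
$a\le m$.

\begin{theorem}\label{family}
Let $c>-1$ and $\beta$ be real. Let $f$ be the unique bounded real solution of
{\rm(\ref{TBA})} with the source
\[
\eps_{a,n}=-2\pi\beta\sum_{j=1}^a\rho_{a+m+c+1-2j}\qquad(1\le a\le m).
\]
Then
\begin{equation}\label{pc}
p_c(\beta)=\int K_c(x)\,\Psi(f,\eps)_{m,n}(x)\,dx,\qquad
K_c=\rho_{c+1}-K*\rho_{c+2}.
\end{equation}
\end{theorem}
Proof. For $a>m$, the equations (\ref{TBA}) read
$f_{a,n}=K*(f_{a+1,n}+f_{a-1,n})$. The functions $\rho_{a-m}*f_{m,n}$, where
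$\rho_0$ is the delta function, satisfy the same equations. The supremum norms
of the differences form a bounded, nonnegative, convex sequence starting at
$0$, so they vanish. Thus
\begin{equation}\label{edge}
f_{m+c,n}=\rho_c*f_{m,n}\qquad(c\in\mathbb Z_{\ge0}).
\end{equation}
Since $\rho_c*K=K_c$, Theorem \ref{main} proves (\ref{pc}) for integers
$c\ge0$ and $\beta>0$.

For every $c>-1$, both sides of (\ref{pc}) are real analytic in
$\beta\in\RR$. For the right side this is Lemma \ref{solve}(3). For the left
side it is Araki's theorem \cite{Ar1}: the pressure of a translation invariant
chain with finite dimensional sites and a finite range interaction is analytic
in the interaction. So it suffices to compare the Taylor coefficients at
$\beta=0$. Denote those of order $r$ on the left and on the right by $A_r(c)$
and $B_r(c)$.

Realize all the $W_c$ on one vector space, with generators polynomial in $c$.
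Then $\omega$ does not depend on $c$. Each $P_\sigma$ is a Lagrange
interpolation polynomial in a central element that separates the summands. So
$h$ is rational in $c$ and regular at every real $c>-1$. By the high
temperature expansion \cite{Si}, $A_r(c)$ is a finite sum of products of terms
$\omega(h_{i_1,i_1+1}\cdots h_{i_l,i_l+1})$. Hence it has the same two
properties.

For $\re c>-1$, the source $\eps/\beta$ is holomorphic in $c$ with values in
${\cal E}$, and $K_c$ is holomorphic with values in $L^1$. For $\re c\ge0$,
$\eps/\beta$ is bounded, and $\|K_c\|_1=O(1+|c|)$ because
$\|\rho_z\|_1\le|z|/\re z$. By Lemma \ref{solve}(3) at the source $0$, $B_r(c)$
is a bounded $r$-linear expression in $\eps/\beta$, integrated against $K_c$.
So $A_r-B_r$ is holomorphic and of polynomial growth in a right half plane,
and it vanishes at the integers there. By Carlson's theorem it vanishes
identically. The identity $A_r=B_r$ then continues to all $c>-1$. \qed

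Relation (\ref{edge}) is the thermodynamic form of the factorization in
\cite{T1} that allows $c$ to be continued. The same use of Araki's theorem
extends Theorem \ref{main} to $\beta<0$, that is, to the opposite sign of the
coupling, whenever $m'=0$.

\section{Summary and discussion}
We have proved the TBA equations at all temperatures for the rectangular
$u(m,m'|n)$ chains, and for the typical $sl(m|n)$ chains with a continuous
parameter. In particular, the non-compact chains have no phase transition as
the temperature varies. The assumption of the QTM method is replaced by
Theorem \ref{dominant}. Its first part holds at every Trotter number and needs
no information on Bethe roots or on zeros of eigenvalues.

The results concern the free energy. They do not assert that Bethe roots form
strings. We have treated the rational $R$-matrix, whereas the dressed vacuum
forms of \cite{T1} are written for generic $q$. The trigonometric case needs a
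$q$-analogue of the estimate (\ref{Lbound}).

The non-compact modules $V_{b,n}$ also belong to a family with real $b$. We
expect (\ref{pc}) to hold for it, but the proof in section 5 uses Araki's
theorem and does not apply.

Zeros of $\Lambda_{a,s}$ in the strip make the inequality (\ref{poisson})
strict. Estimating this loss could give bounds on correlation lengths.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A\quad An example with a continuous parameter}
Let $m=2$, $m'=0$ and $n=1$. Then $\chi_{2,1}=(\xi_1+\eta)(\xi_2+\eta)$, and
\[
d_1=2\pi\rho_{c+2},\qquad d_2=2\pi(\rho_{c+1}+\rho_{c+3}).
\]
Put $T_{a,s}=\chi_{a,s}e^{f_{a,s}}$ and
\[
\zeta=\frac{\eta\,e^{\beta d_2}\,T_{1,1}}{\xi_1\xi_2},\qquad
y_s=e^{-\beta\delta_{s1}d_1}\frac{T_{1,s+1}T_{1,s-1}}{T_{2,s}} .
\]
As in (\ref{edge}), we have $f_{a,0}=0$ and
$f_{2+j,1}=f_{2,1+j}=\rho_j*f_{2,1}$. The remaining equations (\ref{TBA})
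become
\begin{align*}
\log T_{2,s}&=s\log(\xi_1\xi_2)+\rho_s*\big(\log(1+\zeta)-\beta d_2\big),\\
\log T_{1,s}&=K*\big(\log T_{2,s}+\log(1+y_s)\big).
\end{align*}
Eliminating the $T_{a,s}$ with the help of $K*d_2=d_1$ gives (\ref{exam}).
Formula (\ref{pc}) reads
\begin{equation}
p_c(\beta)=\log\frac{\xi_1\xi_2}{\chi_{2,1}}
-\frac{2\beta}{c+1}-\frac{2\beta}{c+2}+\int\rho_{c+1}\log(1+\zeta)\,dx .
\end{equation}
The thermodynamics of this model was studied under the string hypothesis in
\cite{BF}.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B\quad Non-compact examples}
Let $m=m'=1$, $n=0$ and $W=V_{b,0}$. This is the $sl(2,\RR)$ chain of spin
$-b/2$ (cf.\ \cite{ZC} for $b=2$). The T-hook consists of three half lines
meeting at $(1,0)$. Solving along them as in (\ref{edge}) leaves one equation
for $Y=Y_{1,0}$:
\begin{equation}
\begin{split}
\log Y&=\log(\xi\xi')-2\pi\beta\rho_b+\rho_2*\log(1+Y),\\
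p(\beta)&=\log(1-\xi\xi')+\int\rho_b\log(1+Y)\,dx .
\end{split}
\end{equation}

Let $m=m'=2$, $n=4$ and $W=V_{1,2}$. Then $W$ is the field strength multiplet
of $psu(2,2|4)$. The Hamiltonian density is
\[
h=\sum_{j\ge0}2\Big(1+\frac12+\dots+\frac1j\Big)P_{(j)},
\]
which defines the planar one-loop dilatation operator of ${\cal N}=4$ super
Yang--Mills theory \cite{Be}. The T-hook is $\{a\le2\}\cup\{0\le s\le4\}$, and
the source is
\[
\eps_{a,2}(x)=-\frac{\beta a}{x^2+a^2/4}.
\]
By Theorem \ref{main}, the series $\sum_L\tr(g\,e^{-\beta H_L})$ converges when
\begin{equation}
\log\chi_{1,2}+f_{1,2}(0)<0,
\end{equation}
and diverges when this quantity is positive. This determines the Hagedorn
threshold of the one-loop chain, in the sense of \cite{HO}, at every value of
$\beta$.

\end{document}
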